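# Optimal decoy intensity when the intensity is kept secret

Claude

*Autonomous unpublished manuscript*

**Abstract.** With one decoy intensity and the vacuum, decoy quantum key distribution reaches its ideal asymptotic key rate only in the limit of an infinitesimal decoy. We show that this restriction disappears when the decoy intensity is secret. Let Alice draw it once per run from a vanishingly short interval and use it in a fraction $N^{-\beta}$ of her $N$ pulses. For $0<\beta<1/2$, away from the transition points, it is then worth exactly $\lceil(1-\beta)/(1-2\beta)\rceil$ coalescing public decoys. For $1/2\le\beta<1$, one decoy of any brightness, without the vacuum, attains the infinite-decoy rate against general attacks. The latter protocol is also optimal when the intensities have unknown scale errors, and it then exceeds the rate of an infinitesimal public decoy. For public intensities, we prove that a weaker decoy is never worse, whatever the channel. The results are asymptotic: the gain from secrecy requires a failure probability of order at least $N^{-1/2}$.

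## I. Introduction

Practical implementations of the BB84 protocol [1] use attenuated lasers. In the standard analysis, only the vacuum and single-photon pulses contribute to the key [2,3]. The decoy method [4–6] estimates these contributions by mixing pulses of different intensities. Infinitely many intensities determine them exactly [6], but every additional level complicates the transmitter. It is therefore important to know how much one decoy can achieve.

Ma et al. [7] and Hayashi [8] studied this question for a standard channel model and explicit estimation formulas. They found that the key rate grows as the decoy intensity decreases, and that the estimate becomes perfect in the limit of zero intensity. Hayashi also extended the optimality of this limit to imperfectly known intensities, in a setting similar to that of Wang et al. [9]. Bounds for many intensities were given in [10,11], and Tsurumaru et al. [12] found the exact extrema of the yields for the standard model. Later work uses the data more fully, through linear and semidefinite programs [13,14] and joint finite-length bounds [15]. All these analyses allow Eve to know the intensity values. She can then tune an attack to those values, so that no finite set of intensities gives the ideal rate.

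In this paper, we first extend the monotonicity of [7,8] to all channels and to the optimal estimates. We then turn to our main result, which goes beyond the optimum for a public decoy. Alice still uses only one decoy intensity in a run, but its precise value is her private random choice. If a fraction $p$ of the pulses are decoys, Eve can estimate this value to accuracy $1/(p\sqrt N)$, whereas Alice tests the channel to the finer accuracy $1/\sqrt{pN}$. Eve must therefore reproduce derivatives of the detection rates as well as their values. We determine exactly how many derivatives, and give a matching attack. Hiding rare pulses among $N$ others is the idea behind the square-root law of covert communication [16]. To our knowledge, it has not been used to hide a decoy intensity.

Section II treats controlled intensities, and Section III treats unknown scale errors. Section IV explains the limitation at finite length. The proofs are in the appendixes.

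## II. Controlled source intensities

Alice sends $N$ phase-randomized coherent pulses with uniform bits. A pulse of intensity $x$ contains $n$ photons with probability $\pi_x(n)=e^{-x}x^n/n!$. Alice and Bob independently choose the bit basis or the phase basis with fixed positive probabilities. Bob records a bit or no detection, and whether he detects a pulse does not depend on his basis. Eve knows all photon numbers, controls all loss and noise, and may act jointly on all pulses. Nothing is announced until Bob has finished measuring.

A *channel* is a sequence $P=(c_n,b_n)_{n\ge0}$ with $c_n,b_n\ge0$, $c_n+b_n\le1$ and $c_0=b_0$. Here $c_n$ and $b_n$ are the probabilities that an $n$-photon pulse is detected without and with an error when the bases match. When they do not match, a uniform bit is detected with probability $c_n+b_n$. The observable rates are
$$Q_P(x)=\sum_n\pi_x(n)\,(c_n,b_n)\in\mathbb R^2 .$$
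From now on, $P$ denotes the channel expected in the absence of Eve, acting independently on each pulse. We call it *regular* if $b_1<c_1$ and $c_n,b_n,1-c_n-b_n>0$ for all $n\ge1$. An example is the standard model
$$(c_n,b_n)=\frac{p_0}{2}(1,1)+(1-p_0)\bigl(1-(1-\alpha)^n\bigr)(1-s,s),\tag{1}$$
with transmission $0<\alpha<1$, misalignment $0<s<1/2$ and dark count rate $0\le p_0<1$. This is the model of [8], with the factor $1-p_0$ inserted to keep the probabilities below one.

Let $\mu$ be the signal intensity and $h$ the binary entropy. The key rate per signal pulse with matched bit basis is
$$S_\mu(P)=e^{-\mu}\bigl[c_0+b_0+\mu f(c_1,b_1)\bigr],\qquad f(c,b)=(c+b)\Bigl(1-h\bigl(\tfrac b{c+b}\bigr)\Bigr),\tag{2}$$
minus the cost of error correction [2,3]. That cost does not depend on the decoys, so we compare values of $S_\mu$.

Let $D$ be a finite multiset of intensities. A function *vanishes on $D$* if it has a zero of at least the given multiplicity at each point of $D$. Define
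$$r(D)=\min\{S_\mu(P'):\ P'\text{ is a channel and }Q_{P'}-Q_P\text{ vanishes on }D\}.$$
Eve can implement every channel $P'$, as recalled in Appendix B. Hence, for distinct public intensities, no analysis of these data can give more than $r(D)$.

For a sequence $u$ in $[0,1]$, such as $(c_n)$, $(b_n)$ or $(c_n+b_n)$, let $I_u(D)$ be the set of values $u'_1$ taken by sequences $u'$ in $[0,1]$ for which $\sum_n\pi_x(n)(u'_n-u_n)$ vanishes on $D$. Its endpoints are the optimal separate bounds on $u_1$. The following theorem is proved in Appendix A.

**Theorem 1.**

(i) *If $0<x'_j\le x_j$ for $j=1,\dots,k$, then $I_u(\{0,x'_1,\dots,x'_k\})\subset I_u(\{0,x_1,\dots,x_k\})$ for every $u$.*

(ii) *For every channel $P$, the optimal value $r(\{0,\nu,\mu\})$ is nonincreasing in $\nu>0$, $\nu\neq\mu$.*

We now introduce the secret decoy. Fix $\nu>0$ with $\nu\ne\mu$. Before the run, Alice privately draws $\xi$ uniformly from $[\nu,\nu+\tau]$. Each pulse is independently a decoy of intensity $\xi$ with probability $p$. Optionally, it is a vacuum pulse with the same probability. Otherwise it is a signal. Put $\Lambda=\{0,\mu\}$ if the vacuum is used and $\Lambda=\{\mu\}$ if not. The numbers $\nu,\tau,p$ are public, and we assume
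$$\tau\to0,\qquad p\to0,\qquad pN\to\infty .$$
The choice $\tau=0$ is the usual protocol. The accuracy of Alice's test and Eve's uncertainty about $\xi$ are of orders
$$\delta=\frac1{\sqrt{pN}},\qquad w=\min\Bigl\{\tau,\frac1{p\sqrt N}\Bigr\}.$$

A *test round* is one in which both parties choose the phase basis. Let $\hat P=(\hat c_n,\hat b_n)_n$ list the fractions of $n$-photon test rounds detected without and with an error. If there is no such round, put $\hat P_n=P_n$. Alice and Bob cannot observe $\hat P$. We call $r$ *certifiable* if they have tests, which may use $\xi$ and all their data, such that:

- the expected channel is accepted with probability tending to one;
- the *failure probability* $\sup_{\rm attacks}\Pr[\text{accept and }S_\mu(\hat P)<r]$ tends to zero.

Let $r_m=r(\Lambda\cup\{\nu,\dots,\nu\})$, with $m$ copies of $\nu$. This value corresponds to $m$ public decoys coalescing at $\nu$. Let $r_\infty=S_\mu(P)$ be the infinite-decoy value. Our main result is proved in Appendix B.

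**Theorem 2.** *Let $m\ge1$ be an integer.*

(a) *Suppose that $\delta/w^{m-1}\to0$, which is automatic for $m=1$. Then every $r<r_m$ is certifiable. The resulting key has asymptotic rate $r$ minus the cost of error correction, and its distance from an ideal key tends to zero under general attacks. If the hypothesis holds for all $m$, the same is true for every $r<r_\infty$.*

(b) *If $P$ is regular and $w^m/\delta\to0$, then no $r>r_m$ is certifiable.*

Take $\tau=1/\ln N$ and $p=N^{-\beta}$. For $0<\beta<1/2$, both hypotheses hold when
$$m-1<\frac{1-\beta}{1-2\beta}<m .$$
For $1/2\le\beta<1$, the hypothesis of (a) holds for all $m$. This gives Table I.

**Table I.** Optimal certifiable value with one decoy intensity, for a regular channel.

| Decoy intensity | Value |
|---|---|
| public ($\tau=0$) | $r_1$ |
| secret, $0<\beta<1/3$ | $r_2$ |
| secret, $1/3<\beta<2/5$ | $r_3$ |
| secret, $2/5<\beta<3/7$ | $r_4$ |
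| $\vdots$ | $\vdots$ |
| secret, $1/2\le\beta<1$ | $r_\infty$ |

The next lemma, proved in Appendix C, shows the size of the improvement.

**Lemma 3.** *Let $P$ be regular.*

(i) *We have $r(D)<r_\infty$ for every finite $D$.*

(ii) *Suppose that the vacuum is used, and that $c_n\le nc_1$ and $b_n\le nb_1$ for $n\geq1$, as in (1). Put*
$$\zeta=\max\Bigl\{\frac{\nu^me^{\nu}}{m!},\ \frac{\mu\nu^me^{\max\{\mu,\nu\}}}{(m+1)!}\Bigr\}.$$
*If $(1+\zeta)b_1\le(1-\zeta)c_1$, then*
$$r_m\ge e^{-\mu}\bigl[2c_0+\mu f\bigl((1-\zeta)c_1,(1+\zeta)b_1\bigr)\bigr].$$
*Moreover, $r_\infty-r_m=\Theta(\nu^m)$ as $\nu\to0$.*

Thus secrecy reduces the gap to the ideal rate from order $\nu$ to order $\nu^2$ for arbitrarily small $\beta>0$. For $\beta\ge1/2$, the gap vanishes at every $\nu$, even without the vacuum. One secret decoy then outperforms every finite set of public decoys.

## III. Uncontrolled source intensities

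Next, let the true intensities be $t_s\mu$ and $t_d\xi$, where $t_s,t_d\in[1-\epsilon,1+\epsilon]$ are unknown to Alice. Eve may choose the two factors independently before $\xi$ is drawn. In particular, we assume that $t_d$ does not depend on $\xi$, as for a linear attenuator with unknown insertion loss.

As in [8], the expected data are those of model (1) at the nominal intensities. The failure probability now refers to $S_{t_s\mu}(\hat P)$, and its supremum includes $t_s$ and $t_d$.

Assume $0<\epsilon<1-\alpha$. Let $P^{(t)}$ be model (1) with $\alpha$ replaced by $\alpha/t$, so that $Q_{P^{(t)}}(tx)=Q_P(x)$. Define
$$T(t_s,t_d)=S_{t_s\mu}(P^{(t_d)}),\qquad T^*=\min_{|t-1|\le\epsilon}T(t,t).$$
In this notation, the best value in Theorem 4 of [8] is $T(1-\epsilon,1+\epsilon)$. It is approached by an infinitesimal decoy under the condition
$$(1+\epsilon)\mu\le1-\frac{p_0}{f\bigl(c_1^{(1+\epsilon)},b_1^{(1+\epsilon)}\bigr)} .\tag{3}$$
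The following improvement is proved in Appendix D.

**Theorem 4.**

(a) *For $\tau=1/\ln N$ and $p=N^{-\beta}$ with $1/2\le\beta<1$, every $r<T^*$ is certifiable and gives a secure key as in Theorem 2, with or without the vacuum.*

(b) *No choice of decoy intensities, public or secret, certifies any $r>T^*$.*

(c) *Under (3), $T^*>T(1-\epsilon,1+\epsilon)$.*

(d) *For each finite public set of intensities and all sufficiently small $\epsilon$, no $r>T(1-\epsilon,1+\epsilon)$ is certifiable.*

Wang et al. [17] used stable attenuation to give all intensities a common error. Here a common error is not assumed, because the test itself forces $t_s=t_d$. For $p_0=0$,
$$T^*=r_\infty e^{-\epsilon\mu},\qquad T(1-\epsilon,1+\epsilon)=r_\infty\,\frac{1-\epsilon}{1+\epsilon}\,e^{\epsilon\mu}.$$
So the first-order relative loss in $S_\mu$ falls from $(2-\mu)\epsilon$ to $\mu\epsilon$. At the optimal signal intensity $\mu\approx0.54$ reported in [8], it falls from $1.46\epsilon$ to $0.54\epsilon$.

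## IV. Relation with the finite-length case

For public intensities, finite-length analyses [15,18,19] achieve very small failure probabilities at practical block lengths. A secret intensity behaves differently, because Eve may guess it. The next lemma, for the setting of Section II, is proved in Appendix D.

**Lemma 5.** *Let $P$ be regular and $r>r_1$. Every sequence of tests that certifies $r$ has failure probability $\Omega(N^{-1/2})$.*

We therefore claim no advantage at present block lengths and security parameters. Theorems 2 and 4 concern the asymptotic rate, as do the theorems of [8]. They also assume that the decoy intensity is stable during the run and is not revealed by a side channel.

## V. Conclusion

For public intensities, a weaker decoy is never worse on any channel. For a secret intensity, the optimal rate is governed by the frequency of the decoy pulses, and we have determined it except at the transition points. With at most of order $\sqrt N$ decoy pulses, the ideal rate needs neither an infinitesimal intensity nor the vacuum. The same protocol is optimal under unknown scale errors. Our optimality statements refer to the entropy (2) of the raw key, and do not cover noisy preprocessing or two-way postprocessing.

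## Appendix A: Proof of Theorem 1

We use Descartes' rule of signs in the following form. A nonzero real polynomial with at most $l$ terms has at most $l-1$ positive zeros, counted with multiplicity. If it has $l-1$, then it has exactly $l$ terms, with alternating signs.

For a bounded sequence $\Delta=(\Delta_n)_{n\ge1}$, put $\varphi_\Delta(x)=\sum_{n\ge1}\Delta_nx^n/n!$. Call $\Delta$ *invisible to* $\mathbf x=(x_1,\dots,x_k)$ if $\varphi_\Delta$ vanishes on this multiset.

**Lemma 6.** *Let $0<x'_j\le x_j$ for all $j$, and let $\Delta'$ be invisible to $\mathbf x'$. Then some $\Delta$ invisible to $\mathbf x$ has $\Delta_1=\Delta'_1$, with each $\Delta_n$ between $0$ and $\Delta'_n$.*

*Proof.* First suppose that $\Delta'$ has support $\{1<n_1<\dots<n_k\}$, and normalize $\Delta'_1=1$. By Descartes' rule, there is a unique $\Delta$ invisible to $\mathbf x$ with this support and $\Delta_1=1$. Both $\Delta_{n_i}$ and $\Delta'_{n_i}$ have sign $(-1)^i$. Writing the conditions as divided differences shows that $\Delta$ is continuous in $\mathbf x$.

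We must show $|\Delta_{n_i}|\le|\Delta'_{n_i}|$. This is an instance of the monotonicity of ratios of Schur polynomials [20], and we give a direct proof. Sort both lists and raise the coordinates one at a time, beginning with the largest. By continuity, it suffices to treat lists that differ only at position $j$, with
$$x_1<\dots<x_{j-1}<x'_j<x_j<x_{j+1}<\dots<x_k .$$
The polynomial $\psi=\varphi_{\Delta'}-\varphi_\Delta$ has at most $k$ terms and vanishes at the $k-1$ common points. The value $\psi(x'_j)=-\varphi_\Delta(x'_j)$ has sign $(-1)^j$. Hence $\psi\neq0$, and these $k-1$ zeros are simple and are its only positive zeros. Since $j-1$ of them lie below $x'_j$, $\psi$ is negative near $0$. So $\Delta'_{n_i}-\Delta_{n_i}$ has sign $(-1)^i$, which proves the inequality.

Next suppose that $\Delta'$ has finite support. Every vector in a subspace of a finite-dimensional coordinate space is a sum of minimal-support vectors of that subspace whose nonzero entries agree with it in sign [21]. For invisible sequences, the minimal supports have exactly $k+1$ elements, by Descartes' rule. Discard the summands with first entry zero, apply the first case to the others, and add the results.

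In general, truncate $\Delta'$ at $n=M$. Restore invisibility by changing entries $2,\dots,k+1$ by amounts that tend to zero as $M\to\infty$. Apply the finite case and take a coordinatewise convergent subsequence. By dominated convergence, its limit has the required properties. ∎

For (i), the vacuum forces $u'_0=u_0$. Apply Lemma 6 to $\Delta'=u'-u$. The sequence $u+\Delta$ lies entrywise between $u$ and $u'$, and has first entry $u'_1$.

For (ii), let $x_1<x_2$ be the two positive intensities. Regard $P_n$ as a distribution on three outcomes: correct, erroneous and undetected. Consider changes $\Delta_n(y)$ that are invisible for each outcome $y$, sum to zero over $y$, and keep $P_n+\Delta_n\ge0$ for $n\ge2$. The possible vectors $\Delta_1$ form a compact convex set $\mathcal K(\mathbf x)$. Invisibility is equivalent to
$$\sum_{n\ge2}v_n\Delta_n=0,\qquad \Delta_1=-\sum_{n\ge2}\rho_nv_n\Delta_n,$$
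where
$$v_n=\frac{x_2^{n-1}-x_1^{n-1}}{n!},\qquad \rho_n=\frac{x_1^{n-1}}{x_2^{n-1}-x_1^{n-1}} .$$
Since $\rho_n$ decreases, the change $\Delta_1(E)$ of an event $E$ is least when the $v$-weighted mass of $E$ is placed on the smallest photon numbers (compare [12]).

Take a linear functional of $\Delta_1$, and order the outcomes $y_1,y_2,y_3$ by decreasing coefficient. The functional is a nonnegative combination of $\Delta_1(\{y_1\})$ and $\Delta_1(\{y_1,y_2\})$. Filling $n=2,3,\dots$ with the mass of $y_1$, then $y_2$, then $y_3$ minimizes both quantities at once. By Lemma 6, neither minimum decreases when $\mathbf x$ is lowered to $\mathbf x'$. Hence $\mathcal K(\mathbf x')\subset\mathcal K(\mathbf x)$. Imposing $P_1+\Delta_1\ge0$ preserves this inclusion, and (ii) follows. ∎

## Appendix B: Proof of Theorem 2

Below, $|\cdot|$ is the maximum norm on vectors. Constants $C$ and convergence statements are uniform in the attack. If $g=Q_{P'}-Q_{P''}$, then $g^{(i)}(x)$ is a Poisson average of $i$-th differences of $P'-P''$. Hence
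$$|g^{(i)}(x)|\le2^i\qquad(x\ge0).\tag{B1}$$

### 1. Proof of part (a)

**The test.** Label each pulse as signal, decoy or vacuum. Label $j$ has intensity $x_j$ and probability $\omega_j$, with $\omega_j\ge p$ for large $N$. Let $\kappa$ be the probability of a test round. Let $Z_j\in\mathbb R^2$ count the test rounds with label $j$ detected without and with an error, and put $F_j=Z_j/(\kappa N\omega_j)$.

Choose $L\to\infty$ so slowly that $L\delta/w^{m-1}\to0$. Accept if
$$|F_j-Q_P(x_j)|\le L\delta\quad\text{for all }j .$$
By Chebyshev's inequality, the expected channel is accepted with probability $1-O(L^{-2})$.

**Step 1: the counts estimate $Q_{\hat P}$.** Let $V$ consist of all photon numbers, bases, bits and outcomes, so that $\hat P$ is a function of $V$. Given $\xi$, the photon numbers are independent with law
$$q_\xi(n)=\sum_j\omega_j\pi_{x_j}(n).$$
Given the photon numbers, the transmitted states depend neither on $\xi$ nor on the labels. This has two consequences for every attack.

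- The conditional law of $V$ given the photon numbers does not depend on $\xi$.
- Given $(V,\xi)$, the labels are independent, as in [19]. An $n$-photon pulse has label $j$ with probability $\sigma_j(n)=\omega_j\pi_{x_j}(n)/q_\xi(n)$.

Fix $\xi$. The number $N_n$ of $n$-photon test rounds is binomial with mean $\kappa Nq_\xi(n)$. Given $V$, each component of $Z_j$ is a sum of independent Bernoulli variables, and
$$\mathbb E[Z_j\mid V,\xi]=\sum_nN_n\sigma_j(n)\hat P_n .$$
Each component has expected conditional variance at most $\kappa N\omega_j$. Replacing $N_n$ by its mean turns the sum above into $\kappa N\omega_jQ_{\hat P}(x_j)$. The expected size of this change is at most
$$\sum_n\sigma_j(n)\sqrt{\kappa Nq_\xi(n)}\le\sqrt{\kappa N\omega_j}\sum_n\sqrt{\pi_{x_j}(n)},$$
because $q_\xi\ge\omega_j\pi_{x_j}$. The last sum is bounded for bounded intensities. Therefore $\mathbb E|F_j-Q_{\hat P}(x_j)|\le C\delta$.

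Put $g=Q_{\hat P}-Q_P$. By Markov's inequality, except with probability $O(1/L)$, acceptance implies
$$|g(x)|\le2L\delta\qquad\text{for }x\in\Lambda\cup\{\xi\}.\tag{B2}$$

**Step 2: a nonzero derivative leaves few passing intensities.** Fix $a>0$. Call $V$ *bad* if $|g^{(i)}(\nu)|\ge a$ for some $0\le i<m$. For bad $V$, put
$$B(V)=\{x\in[\nu,\nu+\tau]:|g(x)|\le2L\delta\},$$
and otherwise put $B(V)=\emptyset$.

Let $V$ be bad. By (B1) and $\tau\to0$, for large $N$ one component $g_*$ of $g$ has $|g_*^{(i)}|\ge a/2$ on the whole interval. If $i=0$, then $B(V)$ is empty for large $N$. This settles the case $m=1$, so assume $m\ge2$ until the end of Step 3.

For $i\ge1$ we use the standard sublevel-set argument [22]. Suppose that the compact set $B(V)$ has length $id>0$. It then contains points $z_0<\dots<z_i$ with consecutive gaps at least $d$. The mean value theorem for divided differences gives
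$$\frac a{2\,i!}\le|g_*[z_0,\dots,z_i]|\le2L\delta\sum_{l=0}^i\frac1{l!\,(i-l)!\,d^i}=\frac{2L\delta\,2^i}{i!\,d^i}.$$
Consequently, uniformly in $V$,
$$\frac{\operatorname{length}B(V)}w\le\max_{1\le i<m}2i\Bigl(\frac{4L\delta}{aw^i}\Bigr)^{1/i}=:\eta_N\to0 .\tag{B3}$$

**Step 3: Eve cannot locate $\xi$ in such a set.** Divide $[\nu,\nu+\tau]$ into equal cells of length between $w/2$ and $w$. Condition on $\xi$ lying in a cell $J$, and fix $z\in J$.

Consider a reference experiment with the same attack, in which $\xi$ is uniform on $J$ but the photon numbers are drawn from $q_z$. In this experiment $V$ is independent of $\xi$. By (B3), the event $\xi\in B(V)$ has reference probability at most $2\eta_N$.

By Step 1, the true law of $(\xi,V)$ has likelihood ratio $\prod_{l=1}^Nq_\xi(n_l)/q_z(n_l)$ with respect to the reference law. Given $\xi$, its second moment is $(1+\chi^2)^N$, where
$$\chi^2=\sum_n\frac{(q_\xi(n)-q_z(n))^2}{q_z(n)}\le2p^2\sum_n\frac{(\pi_\xi(n)-\pi_z(n))^2}{\pi_\mu(n)} .$$
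Here we used $q_z\ge\pi_\mu/2$ for large $N$. The last sum equals
$$e^{(\xi-\mu)^2/\mu}-2e^{(\xi-\mu)(z-\mu)/\mu}+e^{(z-\mu)^2/\mu}.$$
This function is smooth and nonnegative, and it vanishes for $\xi=z$. So it is at most $C(\xi-z)^2$, and $N\chi^2\le CNp^2w^2\le C$. The Cauchy–Schwarz inequality now gives
$$\Pr[\xi\in B(V)\mid\xi\in J]\le C\sqrt{\eta_N}.$$
Averaging over $J$ and using (B2), we obtain $\Pr[\text{accept and }V\text{ is bad}]\to0$.

**Step 4: passage to the limit.** In a zero-photon round, Alice's bit is independent of Bob's outcome. Hence $\hat c_0-\hat b_0\to0$ in probability. So for each $a>0$, except with vanishing probability, acceptance implies
$$|\hat c_0-\hat b_0|<a,\qquad|g(x)|<a\ \ (x\in\Lambda),\qquad|g^{(i)}(\nu)|<a\ \ (0\le i<m).\tag{B4}$$

Given $r<r_m$, there is $a>0$ for which (B4) implies $S_\mu(\hat P)\ge r$. Otherwise, take counterexamples with $a\to0$ and a coordinatewise convergent subsequence. By dominated convergence, its limit is a channel admissible in the definition of $r_m$, with $S_\mu\le r$. This is a contradiction, so $r$ is certifiable.

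Likewise, the minimizers defining $r_m$ have a subsequential limit $P'$ as $m\to\infty$. All derivatives of the entire function $Q_{P'}-Q_P$ vanish at $\nu$, so $P'=P$. Thus $r_m\uparrow r_\infty$, and every $r<r_\infty$ is certifiable when the hypothesis holds for all $m$.

**Step 5: the key.** We use the phase-error correction theorem [23,24]. Suppose that the raw key comes from measuring $M$ qubits in the bit basis. Suppose that, if they are instead measured in the phase basis, the other systems of Alice and Bob determine a list of at most $2^{M-H}$ candidate outcomes. Let $\varepsilon_1$ bound the probability that the run is accepted and the list misses the outcome. Then random linear hashing to $H-\ell$ bits gives a key at distance $O(\sqrt{\varepsilon_1+2^{-\ell}})$ from a uniform secret key. The cost of error correction and its verification is subtracted from this length.

In each round with matched bit basis, let Alice keep a qubit purifying her bit, and let both parties virtually measure in the phase basis. The photon numbers may be used to form the list. For a zero-photon round, Alice's virtual outcome is fixed.

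For a single-photon round, the entangled source state and the detection event are the same in both bases. Given the outcomes, each matched single-photon round is therefore a test round independently with a fixed probability. The same holds for the detection events of zero-photon rounds.

Let $N'$ be the number of signal pulses with matched bit basis. Among these, let $M$ count all detections and $M_0$ the zero-photon detections. Let $M_c$ and $M_b$ count the single-photon detections without and with a phase error. Only $O(pN)=o(N)$ pulses are not signals, so Hoeffding's inequality gives, in probability,
$$(M_0,M_c,M_b)=N'e^{-\mu}(\hat c_0+\hat b_0,\ \mu\hat c_1,\ \mu\hat b_1)+o(N).$$
The function $f$ is homogeneous and uniformly continuous on bounded sets. So, except with vanishing probability, acceptance implies $M_0+f(M_c,M_b)\ge H$ for some $H=N'r-o(N)$.

For each value of $M_b$, there are at most $2^{M_c+M_b-f(M_c,M_b)}$ single-photon error patterns. Each multiphoton detection contributes another factor of two. The outcomes satisfying the inequality therefore number at most $(N+1)2^{M-H}$. Taking $\ell=\lceil\sqrt N\rceil$ completes the proof. ∎

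### 2. Proof of part (b)

Eve implements a channel $P'$ as follows. She counts the photons and blocks the pulse with probability $1-c'_n-b'_n$. Otherwise she sends Bob one of the photons, or a randomly polarized photon if $n=0$. She applies independent bit and phase flips, each with probability $b'_n/(c'_n+b'_n)$. If she keeps the purification and the remaining photons, the conditional entropy of the raw key is $S_\mu(P')$ per signal pulse.

Let $r>r_m$. Mixing a minimizer for $r_m$ with a small amount of $P$ gives an admissible channel $P'$ with $S_\mu(P')<r$. By regularity, all three of its outcome probabilities are positive for $n\ge1$.

For $z\in[\nu,\nu+\tau]$, change the entries $n=2,\dots,m+2$ of $P'$ to obtain $P^z$ such that $Q_{P^z}-Q_P$ vanishes at $\mu$ and to order $m$ at $z$. This linear system is nonsingular by Descartes' rule, and the changes tend to zero as $z\to\nu$. Hence $P^z$ is a channel for large $N$. Its entries $n=0,1$ are those of $P'$, and it reproduces the expected data on $\Lambda$. By (B1),
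$$|Q_{P^z}(\xi)-Q_P(\xi)|\le C|\xi-z|^m .$$
The three expected outcome probabilities at $\xi$ are bounded away from zero. For fixed $\xi$ and $z$, the relative entropy between the data of at most $N$ rounds under $P^z$ and under $P$ is thus at most
$$CpN|\xi-z|^{2m}=C\bigl(|\xi-z|^m/\delta\bigr)^2 .\tag{B5}$$

Choose $\gamma\to0$ so slowly that $\gamma N\to\infty$ and $(w/\gamma)^m/\delta\to0$. Eve implements $P$ on the first $\lfloor\gamma N\rfloor$ pulses and records their photon numbers. The mean photon number is $p\xi$ plus a known constant. She therefore obtains an unbiased estimate of $\xi$ with standard deviation $O(1/(p\sqrt{\gamma N}))$.

Let $z$ be this estimate projected onto $[\nu,\nu+\tau]$. By Chebyshev's inequality, $|\xi-z|\le w/\gamma$ with probability $1-O(\gamma)$. Eve implements $P^z$ on the remaining pulses.

By (B5) and Pinsker's inequality, the joint law of $\xi$ and all the data approaches the expected law in total variation. Any test that accepts $P$ with probability tending to one also accepts this attack with probability tending to one. But $S_\mu(\hat P)\to S_\mu(P')<r$ in probability. ∎

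## Appendix C: Proof of Lemma 3

For $0<b<c$,
$$\partial_cf=\log_2\frac{2c}{c+b}>0,\qquad\partial_bf=\log_2\frac{2b}{c+b}<0 .$$
Let $x_1,\dots,x_k$ be the positive elements of $D$. Define $\Delta$ by $\varphi_\Delta(x)=-\theta x\prod_j(x_j-x)$, and add it to $(c_n)$. For small $\theta>0$, regularity makes the result a channel. It has the same data on $D$, and $c_1$ is lowered by $\theta\prod_jx_j$. This proves (i). For the multiset defining $r_m$, one $\theta$ works for all small $\nu$. Hence $r_\infty-r_m=\Omega(\nu^m)$.

For the other direction we use interpolation, as in [10,11]. Let $P'$ be admissible for $r_m$, and put $\Delta=c'-c$ and $\psi(x)=\varphi_\Delta(x)/x$. If $\psi$ vanishes on $x_1,\dots,x_l$, Newton's formula gives
$$\Delta_1=\psi(0)=(-1)^l\,x_1\cdots x_l\;\psi[0,x_1,\dots,x_l].$$
Divided differences of monomials at nonnegative points are nonnegative, and $\Delta_n\ge-nc_1$. Comparison with $-c_1e^x$ yields
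$$\psi[0,x_1,\dots,x_l]\ge-c_1e^{\max_jx_j}/l!\,.$$
For even $l$, this bounds $c'_1$ from below. For odd $l$, the same argument applied to $b'-b$ bounds $b'_1$ from above.

We may use $m$ copies of $\nu$, with or without $\mu$, so both parities are available. Therefore $c'_1\ge(1-\zeta)c_1$ and $b'_1\le(1+\zeta)b_1$. The signs of the derivatives of $f$ give the stated bound, which implies $r_\infty-r_m=O(\nu^m)$. ∎

## Appendix D: Proofs of Theorem 4 and Lemma 5

**Proof of Theorem 4.** (a) Use the test of Appendix B with $L=\ln N$, and put
$$g(x)=Q_{\hat P}(t_dx)-Q_P(x).$$
Now $|g^{(i)}|\le4^i$. Steps 1–3 apply with the true intensities in $q_\xi$, and their constants are uniform in $t_s$ and $t_d$. For every $m$ and $a>0$, except with vanishing probability, acceptance implies
$$|Q_{\hat P}(t_s\mu)-Q_P(\mu)|<a,\qquad|g^{(i)}(\nu)|<a\ \ (0\le i<m).$$

Given $r<T^*$, these inequalities imply $S_{t_s\mu}(\hat P)\ge r$ for some $m$ and $a$. Otherwise, take counterexamples with $a=1/m\to0$ and a subsequential limit $(P',t_s,t_d)$. Analyticity gives $Q_{P'}(t_dx)=Q_P(x)$ for all $x$, so $P'=P^{(t_d)}$. The signal constraint becomes
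$$Q_P(t_s\mu/t_d)=Q_P(\mu).$$
Since $Q_P$ is strictly increasing in model (1), $t_s=t_d$. Then $S_{t_s\mu}(P')\ge T^*>r$, a contradiction. Step 5 applies with $\mu$ replaced by $t_s\mu$.

(b) Eve takes $t_s=t_d=t$, where $t$ attains $T^*$, and implements $P^{(t)}$. The data then have exactly the expected law at every nominal intensity, while $S_{t\mu}(\hat P)\to T^*$.

(c) The function
$$a\mapsto f\bigl(p_0/2+(1-s)a,\ p_0/2+sa\bigr)$$
is convex, vanishes at $0$ and is positive for $a>0$. It is thus strictly increasing, so $T$ is strictly decreasing in $t_d$. Under (3), differentiation shows that $T(t,1+\epsilon)$ is strictly increasing for $|t-1|\le\epsilon$. Therefore
$$T(t,t)\ge T(t,1+\epsilon)\ge T(1-\epsilon,1+\epsilon),$$
and for each $t$ at least one of the two inequalities is strict. The minimum defining $T^*$ is attained, so (c) follows.

(d) Suppose that there are $k$ distinct positive public intensities, including the signal. Eve takes $t_s=1-\epsilon$ and $t_d=1+\epsilon$. The channel $P^{(1+\epsilon)}$ reproduces the decoy data exactly and the signal data up to $O(\epsilon)$. By Descartes' rule, changes of size $O(\epsilon)$ in entries $2,\dots,k+1$ reproduce all the data exactly. For small $\epsilon$ the result is a channel, and its value is $T(1-\epsilon,1+\epsilon)$. ∎

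**Proof of Lemma 5.** Theorem 2(b) excludes $\tau=0$ for infinitely many $N$, so we may assume $\tau>0$. Eve draws $z$ uniformly from $[\nu,\nu+\tau]$. She implements the channel $P^z$ of Appendix B, with $m=1$, on all pulses.

Fix a small $\theta>0$. For each $\xi$, the event $|z-\xi|\le\theta\delta$ has probability at least $\min\{1,\theta\delta/\tau\}$. On this event, (B5) shows that the data are within $C\theta$ of their expected law in total variation. Also, $S_\mu(\hat P)<r$ with probability tending to one. Averaging over $\xi$, the failure probability is at least
$$\min\{1,\theta\delta/\tau\}\,\bigl(1-C\theta-o(1)\bigr).$$
The claim follows because $\delta\ge N^{-1/2}$ and $\tau\to0$. ∎
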